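\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\A{\mathcal{A}}\def\De{\Delta}\def\La{\Lambda}\def\Ga{\Gamma}
\def\s{\sigma}\def\z{\zeta}\def\d{\delta}\def\p{\partial}
\def\m{\mathbf{m}}\def\wR{\widehat{R}}
\def\ADO{\mathrm{ADO}}\def\CGP{\mathrm{CGP}}\def\WRT{\mathrm{WRT}}
\def\tr{\mathrm{tr}}\def\id{\mathrm{id}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Genus bounds for colored Jones polynomials at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Seifert genus of a knot constrains Habiro's cyclotomic expansion of its colored Jones polynomials modulo every power of every cyclotomic polynomial, in an optimal range. For a knot of genus $g$ with trivial Alexander polynomial this becomes a statement at generic $q$: the $n$-th Habiro coefficient is divisible by $\prod_{M/2<i\leq M}(1-q^i)$, where $M=\lceil n/g\rceil$. We also confirm the expectation of Beliakova and Hikami that their formulas relating the colored Jones, ADO, WRT and CGP invariants hold for all knots of genus one.
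\end{abstract}

\maketitle

\section{Introduction}

Habiro \cite{Habiro} showed that the colored Jones polynomials of a knot $K\subset S^3$ are the values at $x=q^N$ of a single series
$$J_K(x,q)=\sum_{n\geq 0}a_n(q)\,\s_n,\qquad \s_n=\prod_{i=1}^n(x+x^{-1}-q^i-q^{-i}),$$
with $a_n(q)\in\Z[q^{\pm1}]$. This series can be expanded around any root of unity, which produces a family of invariants indexed by the order $p$ of the root and by the degree $k$ in the expansion. The members with $p=1$ form the Melvin--Morton--Rozansky loop expansion \cite{BG,Rozansky}. Those with $k=0$ are the Akutsu--Deguchi--Ohtsuki (ADO) invariants \cite{ADO}, by a theorem of Willetts \cite{Willetts}. The rationality of the remaining ones was conjectured by Habiro and proved recently by Garoufalidis and Wheeler \cite{GW}.\\

Relations with the Seifert genus have been found along the two edges of this family. For $(p,k)=(1,0)$ there is the classical bound from the Alexander polynomial, and the case $(p,k)=(1,1)$ is governed by Ohtsuki's bound for the 2-loop polynomial \cite{Ohtsuki}. For $k=0$, L\'opez Neumann and van der Veen proved that the degree of every ADO invariant bounds the genus \cite{LNV1,LNV2}. Similar bounds hold for Lie superalgebras of type I \cite{KT,GLN}. We know of no earlier genus bound with $p\geq2$ and $k\geq1$. Our first theorem covers all pairs $(p,k)$. In it, $\De_K$ is the Alexander polynomial and $\Phi_p$ is the $p$-th cyclotomic polynomial.

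\bigskip

\begin{Theorem}\label{thm:main}
Let $K$ be a knot of Seifert genus $g$, let $p\geq1$ and $k\geq0$, and write
$$\De_K(x^p)^{2k+1}J_K(x,q)=\sum_{n\geq0}b_n(q)\,\s_n,\qquad b_n(q)\in\Z[q^{\pm1}].$$
Then $\Phi_p(q)^{k+1}$ divides $b_n(q)$ for every $n>g\big((2k+1)p-1\big)$.
\end{Theorem}

\bigskip

The range of $n$ is optimal for every $g,p,k$, see Subsection \ref{subs:computations}. The proof starts from the ADO bound of \cite{LNV1,LNV2}. Modulo a large prime $\ell$, the ADO invariant of order $p\ell$ contains the first $\ell-1$ terms of the expansion at a root of order $p$. This gives the theorem when $K$ has a nonsingular Seifert matrix. We then twist the bands of an arbitrary Seifert surface. Generic twists make the Seifert matrix nonsingular, while each term of the expansion is a polynomial in the twisting parameters, so the bound passes to the untwisted surface.\\

When $\De_K=1$, the Alexander polynomial says nothing about the genus, and all the congruences of Theorem \ref{thm:main} concern the same polynomials $a_n(q)$. They combine into one statement in which $q$ is generic.

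\bigskip

\begin{Theorem}\label{thm:div}
Let $K$ be a knot of genus $g\geq1$ with $\De_K=1$. For $n\geq1$ put $M=\lceil n/g\rceil$. Then $a_n(q)$ is divisible in $\Z[q^{\pm1}]$ by
$$D_M=\prod_{M/2<i\leq M}(1-q^i).$$
\end{Theorem}

\bigskip

Our last theorem concerns a problem of Beliakova and Hikami \cite{BH}. For double twist knots, they showed that the ADO invariant is a truncation of Habiro's series. They deduced that the Costantino--Geer--Patureau (CGP) and Witten--Reshetikhin--Turaev (WRT) invariants of the $0$-surgery differ by a single Habiro coefficient. They expected both statements to be true for every knot of genus one, and this is indeed the case. The normalizations are given in Subsections \ref{subs:ADO} and \ref{subs:surgery}.

\bigskip

\begin{Theorem}\label{thm:BH}
Let $K$ be a knot of genus one, $p\geq2$ and $\z=e^{2\pi i/p}$. Then $a_{n+p}(\z)=a_1(1)\,a_n(\z)$ for all $n\geq0$, and
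$$\ADO_p(K,x)=\sum_{n=0}^{p-1}a_n(\z)\,\s_n|_{q=\z}.$$
If $p$ is odd and $Y$ is the $0$-surgery on $K$, then for all $u\in\C\setminus\{0,1\}$
$$\CGP_p(Y,u)=\frac{\WRT_p(Y)}{u+u^{-1}-2}+p\,a_{p-1}(\z).$$
\end{Theorem}

\bigskip

Theorem \ref{thm:BH} needs only the case $k=0$ of Theorem \ref{thm:main}. That case is obtained by putting together \cite{Willetts} and \cite{LNV1,LNV2}, although we have not seen this consequence recorded. The main work of the paper is the case $k\geq1$.\\

Section \ref{section:cyclotomic} sets up the rings in which Habiro's series lives and states the results on ADO invariants that we use. In Section \ref{section:denominators} we control the denominators of the expansion at a root of unity. Theorems \ref{thm:main} and \ref{thm:div} are proved in Section \ref{section:genus}, and Theorem \ref{thm:BH} in Section \ref{section:genusone}.

\begin{Notation}
Knots are oriented and have the zero framing. We write $J_K(N)\in\Z[q^{\pm1}]$ for the Jones polynomial colored by the $N$-dimensional irreducible representation $V_N$, normalized to be $1$ on the unknot. Exchanging $q$ and $q^{-1}$ amounts to taking mirror images and affects none of our statements. We put $y=x+x^{-1}$ and normalize the Alexander polynomial by
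$$\De_K(x)=\sum_{i=0}^{g(K)}c_i\,(y-2)^i,\qquad c_0=1.$$
The \emph{degree} of a Laurent polynomial invariant under $x\mapsto x^{-1}$ always means its degree in $y$. Finally, $(z;q)_l=\prod_{i=0}^{l-1}(1-zq^i)$ and $\qb{a}{l}_q=(q;q)_a/\big((q;q)_l(q;q)_{a-l}\big)$.
\end{Notation}

\section{Cyclotomic expansions}\label{section:cyclotomic}

This section collects what we need about Habiro's series and its specializations at roots of unity. The only deep inputs are Theorems \ref{thm:Habiro} and \ref{thm:ADO}.

\subsection{Habiro's series}
Let $S$ be a commutative $\Z[q^{\pm1}]$-algebra. Each $\s_n\in S[y]$ is monic of degree $n$ and divides $\s_{n+1}$. Hence every element of the ring
$$\A_S=\varprojlim_n\, S[y]/(\s_n)$$
is a series $\sum_n b_n\s_n$ with uniquely determined $b_n\in S$. The polynomial ring $S[y]$ is the subring of finite sums, and the degree of a finite sum is the largest $n$ with $b_n\neq0$. A homomorphism $S\to S'$ induces a ring homomorphism $\A_S\to\A_{S'}$ acting on the coefficients. We write $\A$ for $\A_{\Z[q^{\pm1}]}$.

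\begin{theorem}[\cite{Habiro}]\label{thm:Habiro}
For each knot $K$ there is an element $J_K=\sum_na_n\s_n$ of $\A$ whose value at $x=q^N$ is $J_K(N)$ for all $N\geq1$.
\end{theorem}

At $x=q^N$ we have $\s_n=0$ for $n\geq N$ and $\s_{N-1}\neq0$. So an element of $\A$ is determined by these values, and $a_n$ is a $\Q(q)$-linear combination of $J_K(1),\dots,J_K(n+1)$ with coefficients independent of $K$.

\subsection{ADO invariants}\label{subs:ADO}
Let $r\geq2$ and $\xi=e^{2\pi i/r}$. We denote by $\ADO_r(K,x)\in\Z[\xi][x^{\pm1}]$ the ADO invariant of $K$, defined by the $r$-dimensional module of highest weight $\lambda$ of quantum $\mathfrak{sl}_2$ and written in the variable $x=\xi^{\lambda+1}$. It equals $1$ on the unknot and is invariant under $x\mapsto x^{-1}$. We identify $\Z[\xi]$ with $\Z[q^{\pm1}]/(\Phi_r)$.

\begin{theorem}\label{thm:ADO}
Let $K$ be a knot and $r\geq2$.
\begin{enumerate}
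\item \emph{(Willetts \cite{Willetts})} In $\A_{\Z[\xi]}$ one has $\De_K(x^r)J_K=\ADO_r(K,x)$.
\item \emph{(L\'opez Neumann and van der Veen \cite{LNV1,LNV2})} The degree of $\ADO_r(K,x)$ is at most $g(K)(r-1)$.
\end{enumerate}
\end{theorem}

In \cite{LNV1,LNV2} the bound reads $2g(K)(r-1)$, because the degree there is the span in $x$.

\subsection{Expansion at a root of unity}\label{subs:expansion}
Fix $p\geq1$ and a primitive $p$-th root of unity $\z$, and put $q=\z e^h$. Let $\wR$ be the completion of $\C[x^{\pm1},h]$ at the ideal $I=(x^p-1,h)$. It is the product of $p$ copies of $\C[[\tau,h]]$, with $x=\z^je^\tau$ in the $j$-th copy. For every $n$ we have
\begin{equation}\label{eq:period}
\s_{n+p}\equiv(x^p+x^{-p}-2)\,\s_n \pmod{\Phi_p},
\end{equation}
and, more precisely, any $p$ consecutive factors of $\s_n$ have their product in $I^2$. So the series in $\A$ converge in $\wR$.

\begin{lemma}\label{lemma:injective}
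\begin{enumerate}
\item An element of $\wR$ that vanishes at $x=q^N$ for all $N\geq1$ is zero.
\item If $S=\C[h]/(h^{k+1})$, the map $\A_S\to\wR/(h^{k+1})$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $j$-th copy of $\C[[\tau,h]]$, each homogeneous component vanishes on the lines $\tau=Nh$ with $N\equiv j \pmod p$. There are infinitely many such lines, which proves (1).

For (2), take a nonzero element of the kernel. Divide its coefficients by the largest power of $h$ dividing all of them, and set $h=0$. This gives a relation $\sum_{n\geq n_0}\beta_n\s_n|_{q=\z}=0$ in $\wR/(h)$ with $\beta_n\in\C$ and $\beta_{n_0}\neq0$. The element $\s_{n_0}|_{q=\z}$ is not a zero divisor. After dividing by it and putting $x=\z^{n_0+1}$ we get $\beta_{n_0}=0$, a contradiction.
\end{proof}

\section{Denominators of the loop expansion}\label{section:denominators}

The goal of this section is the following proposition, which is Theorem \ref{thm:main} without the bound on $n$.

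\begin{proposition}\label{prop:rational}
In the notation of Theorem \ref{thm:main}, $\Phi_p^{k+1}$ divides $b_n$ for all but finitely many $n$.
\end{proposition}

For $p=1$ this is Rozansky's theorem \cite{Rozansky}, and rationality at all roots of unity is due to Garoufalidis and Wheeler \cite{GW}. The exact exponent $2k+1$ is essential for us, so we include a proof. It follows Rozansky's strategy of writing the $R$-matrix as a Burau matrix perturbed by differential operators. We keep the notation of Subsection \ref{subs:expansion}.

\subsection{The state sum}
Present $K$ as the closure of a braid $\beta$ with $s\geq2$ strands and exponent sum $e$. Put $z=q/x$ and $\La=\C[z^{\pm1}]$. Then $I=(z^p-1,h)$ in $\wR$, and $\wR=\widehat\La[[h]]$, where $\widehat\La$ is the completion of $\La$ at $(z^p-1)$.

Let $W=\La[u_1,\dots,u_s]$ and $n_i=u_i\,\p/\p u_i$. A positive crossing between positions $i$ and $i+1$ acts on the variables $u=u_i$ and $v=u_{i+1}$ by
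\begin{equation}\label{eq:R}
R(u^av^b)=\sum_{l=0}^a\qb{a}{l}_q(zq^b;q)_l\,(zq^b)^{a-l}\,u^{b+l}v^{a-l}.
\end{equation}
Here the overstrand enters with label $a$ and passes $l$ units to the understrand. A negative crossing acts by $R^{-1}$, which is given by the same formula after exchanging $u$ with $v$ and inverting $q$ and $z$. Let $\rho(\beta)$ be the resulting operator.

For an operator $T$ on $W$, let $\tr'(T)$ be the sum of its diagonal entries at the monomials not divisible by $u_1$. At $z=q^{1-N}$ and on monomials with all exponents less than $N$, formula \eqref{eq:R} is the normalized $R$-matrix of $V_N$ in a rescaled basis. The usual state sum for $J_K(N)$ (see \cite{Rozansky,HL}) is then the value at $z=q^{1-N}$ of
\begin{equation}\label{eq:statesum}
z^{(e-s+1)/2}\;\tr'\big(q^{-n_1-\dots-n_s}\rho(\beta)\big),
\end{equation}
with the sum restricted to the states whose labels are all less than $N$.

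\begin{lemma}\label{lemma:statesum}
The unrestricted sum \eqref{eq:statesum} converges in $\wR$ and equals $J_K$.
\end{lemma}

\begin{proof}
Fix a state and travel along $K$, starting on the first strand, where the label is $0$. The label can only increase at an undercrossing, where it goes from $b$ to $b+l$. Up to a unit, the weight of that crossing has the factor $(zq^b;q)_l\in I^{\lfloor l/p\rfloor}$. If $\beta$ has $c$ crossings and some label is at least $L$, then $l\geq L/c$ at some crossing. Hence the sum converges.

At $z=q^{1-N}$ the factor $(zq^b;q)_l$ vanishes whenever $b<N\leq b+l$. So only states with all labels less than $N$ survive, and the sum specializes to $J_K(N)$. We conclude by Lemma \ref{lemma:injective}(1).
\end{proof}

\subsection{Twisted differential operators}
Put $U_i=u_i^p$ and $P=\La[U_1,\dots,U_s]$. Then $W$ is a free $P$-module with basis the monomials $u^{\mathbf e}$, $0\leq e_i<p$. A matrix $B$ over $\La$ defines a $\La$-algebra endomorphism $\Ga$ of $P$ by $\Ga(U_i)=\sum_jB_{ji}U_j$. For a $\La$-linear operator $T$ on $W$, set
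$$\d_iT=T\,U_i-\Ga(U_i)\,T.$$
The operations $\d_i$ commute with each other. We say that $T$ has \emph{$\Ga$-order at most $d$} if it is killed by every product of $d+1$ of them. For instance, $u_i$ and $\z^{n_i}$ have $\id$-order $0$, and $n_i$ has $\id$-order $1$. We write $\dot T$ for the result of applying $z\,\p/\p z$ to the matrix entries of $T$.

\begin{lemma}\label{lemma:order}
Suppose that $T$ has $\Ga$-order at most $d$ and that $T'$ has $\Ga'$-order at most $d'$.
\begin{enumerate}
\item $TT'$ has $\Ga\Ga'$-order at most $d+d'$.
\item $\dot T$ has $\Ga$-order at most $d+1$.
\item $T=\sum_{|\gamma|\leq d}M_\gamma\,\Ga\,\p^\gamma$ with each $M_\gamma$ $P$-linear. Here $\Ga$ and $\p_i=\p/\p U_i$ act on the coefficients in the basis $(u^{\mathbf e})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be the matrix of $\Ga'$. The first two claims follow by induction on the orders from
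\begin{align*}
TT'U_i-\Ga\Ga'(U_i)TT'&=T(\d_i'T')+\sum_jB'_{ji}(\d_jT)T',\\
\d_i\dot T&=(\d_iT)^{\cdot}+\Big(\sum_j\dot B_{ji}U_j\Big)T.
\end{align*}
For the third, iterate $TU_i=\Ga(U_i)T+\d_iT$ to get
$$T(U^\alpha u^{\mathbf e})=\sum_{|\gamma|\leq d}\binom{\alpha}{\gamma}\Ga(U^{\alpha-\gamma})\,(\d^\gamma T)(u^{\mathbf e}),$$
and define $M_\gamma(u^{\mathbf e})=(\d^\gamma T)(u^{\mathbf e})/\gamma!$.
\end{proof}

We call a series $\sum_kT_kh^k$ \emph{$\Ga$-admissible} if $T_k$ has $\Ga$-order at most $2k$ for all $k$. By Lemma \ref{lemma:order}(1), the product of a $\Ga$-admissible and a $\Ga'$-admissible series is $\Ga\Ga'$-admissible. The operator $q^{-n_i}=\z^{-n_i}e^{-hn_i}$ is $\id$-admissible.

\subsection{Crossings}
Put $t=z^p$, and let $\Ga_\beta$ be the substitution given by the unreduced Burau matrix $B_\beta(t)$. For a positive crossing, with $U=u^p$ and $V=v^p$, this is
$$\Ga(U)=(1-t)U+tV,\qquad\Ga(V)=U.$$

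\begin{lemma}\label{lemma:crossing}
The operator $\rho(\beta)$ is $\Ga_\beta$-admissible.
\end{lemma}

\begin{proof}
It is enough to treat a single crossing. The two signs are symmetric, so we consider $R=\sum_kR_kh^k$. Let $n=u\,\p/\p u$ and
$$L=v\,zq^n+u\,(1-zq^n).$$
The $q$-Pascal rule applied to \eqref{eq:R} gives $Ru=LR$, hence $RU=L^pR$. Write $L^p=\sum_jE_jh^j$. By Lemma \ref{lemma:order}(1), $E_j$ has $\id$-order at most $j$.

At $h=0$, the operators $X=vz\z^n$ and $X'=u(1-z\z^n)$ satisfy $XX'=\z X'X$. The $q$-binomial theorem then gives
$$E_0=X^p+X'^{\,p}=tV+(1-t)U=\Ga(U).$$
Therefore
\begin{equation}\label{eq:dU}
\d_UR_k=\sum_{j=1}^kE_jR_{k-j}.
\end{equation}
Next, replacing $b$ by $b+p$ in \eqref{eq:R} shows that $R(z)V=U\,R(ze^{ph})$. Therefore
\begin{equation}\label{eq:dV}
\d_VR_k=U\sum_{j=1}^k\frac{p^j}{j!}\Big(z\frac{\p}{\p z}\Big)^jR_{k-j}.
\end{equation}
The remaining $\d_i$ kill $R_k$.

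For $k=0$ both sums are empty, so $R_0$ has $\Ga$-order $0$. For $k\geq1$, induction and Lemma \ref{lemma:order} show that the $j$-th term of \eqref{eq:dU} or \eqref{eq:dV} has $\Ga$-order at most $j+2(k-j)\leq2k-1$. So $R_k$ has $\Ga$-order at most $2k$.
\end{proof}

\subsection{Traces}
Let $B'$ be the matrix obtained from $B_\beta(t)$ by deleting the first row and column. Recall that $\det(1-B')=\pm t^j\De_K(t)$ for some $j\in\Z$. At $t=1$ the matrix $B_\beta$ is that of an $s$-cycle, so $B'$ is nilpotent modulo $t-1$.

\begin{lemma}\label{lemma:trace}
If $T$ has $\Ga_\beta$-order at most $d$, then $\tr'(T)$, summed by total degree, converges in $\widehat\La$, and $\De_K(t)^{d+1}\tr'(T)\in\La$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:order}(3) and look at the diagonal blocks with respect to the basis $(u^{\mathbf e})$. This reduces us to the operators $U^\alpha\Ga_\beta\p^\gamma$ on $P$ with $|\gamma|\leq d$. We only use diagonal entries at monomials not divisible by $U_1$. So we may set $U_1=0$, assume $\alpha_1=\gamma_1=0$, and replace $B_\beta$ by $B'$. The trace is zero unless $|\alpha|=|\gamma|$.

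Let $C$ be a matrix of indeterminates and $\Ga_C$ the corresponding substitution in $U_2,\dots,U_s$. Its traces on the homogeneous polynomials of each degree add up to $1/\det(1-C)$. By the chain rule, $\p\Ga_C/\p C_{ji}=U_j\Ga_C\p_i$. Hence the trace of $U^\alpha\Ga_C\p^\gamma$ is a partial derivative of order $|\gamma|$ of $1/\det(1-C)$. This is a polynomial divided by $\det(1-C)^{|\gamma|+1}$.

It remains to justify the substitution $C=B'$. The homogeneous components of $1-\det(1-C)$ have degree less than $s$, and they take values in $(t-1)$ at $C=B'$. The component of degree $N$ of $1/\det(1-C)$ is a combination of products of at least $N/s$ of them. After at most $d$ derivatives, its value at $B'$ is divisible by $(t-1)^{\lfloor N/s\rfloor-d}$ for large $N$. So the series converges in $\widehat\La$, and its sum is the value of the rational function.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rational}}
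By Lemmas \ref{lemma:statesum}, \ref{lemma:crossing} and \ref{lemma:trace},
$$J_K=\sum_{i\geq0}\frac{P_i(z)}{\De_K(z^p)^{2i+1}}\,h^i$$
in $\wR$, with $P_i\in\C[z^{\pm1}]$. Substitute $z=\z e^hx^{-1}$ and expand by Taylor's formula. Each further power of $h$ raises the exponent of the denominator by at most one. So, as a function of $x$, the coefficient of $h^i$ has denominator dividing $\De_K(x^p)^{2i+1}$.

It follows that $\De_K(x^p)^{2k+1}J_K$ is a Laurent polynomial in $x$ modulo $h^{k+1}$. It is invariant under $x\mapsto x^{-1}$, so it is a finite combination of the $\s_n$. By Lemma \ref{lemma:injective}(2), $b_n(\z e^h)\equiv0\pmod{h^{k+1}}$ for all large $n$. Since $b_n\in\Z[q^{\pm1}]$, this says that $\Phi_p^{k+1}$ divides $b_n$. \qed

\section{Genus bounds}\label{section:genus}

In this section we prove Theorems \ref{thm:main} and \ref{thm:div}. Fix $p\geq1$ and $k\geq0$, and put
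$$N_g=g\big((2k+1)p-1\big).$$
We write $b_n(K)$ for the coefficients in Theorem \ref{thm:main} when the knot varies.

\subsection{Nonsingular Seifert matrices}
If $A$ is the Seifert matrix of a surface of genus $g$ bounded by $K$, then
\begin{equation}\label{eq:Alexander}
\De_K(x)=x^{-g}\det(xA-A^T),
\end{equation}
and the coefficient of $y^g$ in $\De_K$ is $\det A$.

\begin{proposition}\label{prop:nonsingular}
Suppose $K$ bounds a Seifert surface of genus $g$ with $\det A\neq0$. Then $\Phi_p^{k+1}$ divides $b_n(K)$ for all $n>N_g$.
\end{proposition}

\begin{proof}
Let $\ell>2k+1$ be a prime dividing neither $p$ nor $\det A$, and let
$$S=\F_\ell[q^{\pm1}]/(\Phi_p^{k+1}).$$
We have $\Phi_{p\ell}\equiv\Phi_p^{\ell-1}\pmod\ell$ and $\ell-1\geq k+1$. Hence $S$ is a quotient of $\Z[q^{\pm1}]/(\Phi_{p\ell})$. By Theorem \ref{thm:ADO} with $r=p\ell$, the element $\De_K(x^{p\ell})J_K$ of $\A_S$ is a polynomial of degree at most $g(p\ell-1)$.

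Let $Q$ be the image of $\De_K(x^p)^{2k+1}J_K$ in $\A_S$. By Proposition \ref{prop:rational}, it is a polynomial. In characteristic $\ell$ we have $\De_K(x^{p\ell})=\De_K(x^p)^\ell$, so
$$\De_K(x^p)^{\ell-2k-1}\,Q=\De_K(x^{p\ell})J_K$$
in $S[y]$. The polynomial $\De_K(x^p)$ has degree $gp$, and its leading coefficient $\det A$ is a unit of $S$. Comparing degrees gives
$$\deg Q\leq g(p\ell-1)-gp(\ell-2k-1)=N_g.$$

Thus, for $n>N_g$, the class of $b_n(K)$ in $\Z[q^{\pm1}]/(\Phi_p^{k+1})$ is divisible by infinitely many primes $\ell$. This ring is a free abelian group of finite rank, so the class is zero.
\end{proof}

\subsection{Twisting the bands}
Let $\Sigma$ be any Seifert surface of genus $g$ for $K$, presented as a disk with $2g$ bands. Let $A$ be its Seifert matrix in the basis given by the bands. For $\m=(m_1,\dots,m_{2g})\in\Z^{2g}$, insert $p\,m_i$ full twists in the $i$-th band. We obtain a Seifert surface of genus $g$ for a knot $K_\m$, with Seifert matrix
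$$A_\m=A+p\,\mathrm{diag}(m_1,\dots,m_{2g}).$$
The next lemma is an analogue at roots of unity of the polynomial behavior of finite type invariants on twist sequences \cite{Trapp}.

\begin{lemma}\label{lemma:twist}
Put $q=\z e^h$, with $\z$ a primitive $p$-th root of unity. For all $n$ and $i$, the coefficient of $h^i$ in $b_n(K_\m)$ is a polynomial function of $\m$.
\end{lemma}

\begin{proof}
Color $K_\m$ by $V_N$ and give it the framing induced by the surface, which is the zero framing. The two edges of a band have opposite orientations, so the band carries the module
$$V_N\otimes V_N^*=\bigoplus_{j=0}^{N-1}V_{2j+1}.$$
A full twist of the band acts by the ribbon element, which is the scalar $q^{\epsilon j(j+1)}$ on $V_{2j+1}$. The sign $\epsilon$ depends only on the conventions. Inserting the projectors onto the summands in all the bands, we get a finite sum
$$J_{K_\m}(N)=\sum_{\mathbf j}f_{N,\mathbf j}\;q^{\epsilon p\sum_im_ij_i(j_i+1)},$$
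where the $f_{N,\mathbf j}\in\Q(q^{1/2})$ do not depend on $\m$. By the remark after Theorem \ref{thm:Habiro}, each Habiro coefficient $a_n(K_\m)$ has an expression of the same form.

Now $q^p=e^{ph}$, and each $f_{N,\mathbf j}$ is a Laurent series in $h$ with finitely many negative powers. So every coefficient in the $h$-expansion of $a_n(K_\m)$ is a polynomial in $\m$. By \eqref{eq:Alexander}, the coefficients of $\De_{K_\m}$ are polynomials in $\m$ as well. Finally, $b_n(K_\m)$ is a fixed polynomial over $\Z[q^{\pm1}]$ in these coefficients and in $a_0(K_\m),\dots,a_n(K_\m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The unknot has $J_K=\De_K=1$, so assume $g\geq1$. Take for $\Sigma$ a Seifert surface of minimal genus, and fix $n>N_g$ and $i\leq k$. Let $F(\m)$ be the coefficient of $h^i$ in $b_n(K_\m)$. By Lemma \ref{lemma:twist}, $F$ is a polynomial. By Proposition \ref{prop:nonsingular}, $F(\m)=0$ whenever $\det A_\m\neq0$. So the polynomial $F(\m)\det A_\m$ vanishes on $\Z^{2g}$.

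The polynomial $\det A_\m$ is nonzero, since it contains the monomial $p^{2g}m_1\cdots m_{2g}$. Hence $F=0$, and in particular $F(0)=0$. We have shown that $b_n(K)$ vanishes to order at least $k+1$ at $q=\z$. Therefore it is divisible by $\Phi_p^{k+1}$. \qed

\subsection{Proof of Theorem \ref{thm:div}}
Since $\De_K=1$, we have $b_n=a_n$ for all $p$ and $k$. The inequality $n>g((2k+1)p-1)$ is equivalent to $(2k+1)p\leq M$. By Theorem \ref{thm:main}, the multiplicity of $\Phi_p$ in $a_n$ is therefore at least the number of odd multiples of $p$ between $1$ and $M$. That number is
$$\lfloor M/p\rfloor-\lfloor M/2p\rfloor.$$
It also counts the multiples of $p$ in the interval $(M/2,M]$, so it is the multiplicity of $\Phi_p$ in $D_M$. As $\pm D_M$ is a product of cyclotomic polynomials, $D_M$ divides $a_n$. \qed

\subsection{Additional remarks}
\begin{enumerate}
\item Modulo $\Phi_p^{k+1}$, all the colored Jones polynomials of a knot of genus $g$ are determined by $\De_K$ and the first $N_g+1$ of them. Indeed, these data determine $b_0,\dots,b_{N_g}$, and $\De_K(x^p)$ is invertible in $\A_S$ for $S=\Z[q^{\pm1}]/(\Phi_p^{k+1})$.
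\item The colored Jones polynomials are invariant under mutation, while the genus is not. So the lower bounds on the genus given by Theorem \ref{thm:main} cannot be equalities for all knots.
\item We do not know whether $D_M$ is the largest possible divisor in Theorem \ref{thm:div}. The examples below, which show that Theorem \ref{thm:main} is optimal, have $\De_K\neq1$.
\end{enumerate}

\subsection{Computations}\label{subs:computations}
The figure-eight knot has $a_n=1$ for all $n$ and $\De(x)=1-(y-2)$. By \eqref{eq:period},
$$\De(x^p)J\equiv\s_0+\dots+\s_{p-1}\pmod{\Phi_p},$$
which is monic of degree $p-1$. Let $K$ be the connected sum of $g$ copies of this knot, so that $g(K)=g$. Both $\De$ and $J$ are multiplicative under connected sum. Hence, modulo $\Phi_p$, the element $\De_K(x^p)^{2k+1}J_K$ has degree $2kgp+g(p-1)=N_g$ and leading coefficient $\pm1$. Thus $b_{N_g}(K)$ is not even divisible by $\Phi_p$, and the range in Theorem \ref{thm:main} cannot be enlarged.\\

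For one of the trefoils, $a_n=(-1)^nq^{-n(n+3)/2}$ and $\De=1+w$ with $w=y-2$. At $q=e^h$ we have $\s_n\equiv w^n\pmod{h^2}$. Summing the series gives
$$\De^3J\equiv(1+w)^2+h\,w(2+w)\pmod{h^2}.$$
This has degree $2$, in agreement with the case $g=p=k=1$ of the theorem.\\

The first divisors in Theorem \ref{thm:div} are the following, up to sign.
\begin{center}
\begin{tabular}{c|cccccc}
$M$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$D_M$&$\Phi_1$&$\Phi_1\Phi_2$&$\Phi_1^2\Phi_2\Phi_3$&$\Phi_1^2\Phi_2\Phi_3\Phi_4$&$\Phi_1^3\Phi_2\Phi_3\Phi_4\Phi_5$&$\Phi_1^3\Phi_2^2\Phi_3\Phi_4\Phi_5\Phi_6$
\end{tabular}
\end{center}
The factor $\Phi_2^2$ of $D_6$ is the first one that comes from a pair with $p\geq2$ and $k\geq1$. It shows that a knot with $\De_K=1$ and $\frac{da_n}{dq}(-1)\neq0$ has genus at least $n/5$.

\section{Knots of genus one}\label{section:genusone}

We now specialize to $k=0$ and prove Theorem \ref{thm:BH}. Throughout this section $\z=e^{2\pi i/p}$ and $q=\z$.

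\subsection{A recursion for Habiro's coefficients}
We have $\De_K(x^p)=\sum_ic_i(x^p+x^{-p}-2)^i$. By \eqref{eq:period}, for any knot
\begin{equation}\label{eq:bn}
\De_K(x^p)J_K=\sum_{n\geq0}\Big(\sum_ic_i\,a_{n-ip}(\z)\Big)\s_n,
\end{equation}
where $a_n=0$ for $n<0$. So the case $k=0$ of Theorem \ref{thm:main} is the linear recursion
\begin{equation}\label{eq:recursion}
\sum_ic_i\,a_{n-ip}(\z)=0\qquad\text{for }n>g(K)(p-1).
\end{equation}
Its coefficients are those of the Conway polynomial. Taking $p=n=1$ gives $a_1(1)=-c_1$.

\subsection{Invariants of the $0$-surgery}\label{subs:surgery}
Let $p\geq3$ be odd and let $Y$ be the $0$-surgery on $K$. Take $\lambda\in\C\setminus\Z$ and put $u=e^{2\pi i\lambda}$. The CGP invariant \cite{CGP} of $Y$, with the cohomology class taking the value $\lambda$ on the meridian, is given by the surgery formula
$$\CGP_p(Y,u)=\frac{1}{u+u^{-1}-2}\sum_{x^p=u}(x+x^{-1}-2)\,\ADO_p(K,x).$$
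The $SO(3)$ WRT invariant is
$$\WRT_p(Y)=\sum_{x^p=1}(x+x^{-1}-2)\,J_K(x,\z).$$
In each formula we have dropped a nonzero constant that depends only on $p$. The series $J_K(x,\z)$ is a finite sum when $x^p=1$.

\subsection{Proof of Theorem \ref{thm:BH}}
When $g(K)=1$, the recursion \eqref{eq:recursion} reads
$$a_{n+p}(\z)=-c_1a_n(\z)=a_1(1)\,a_n(\z)\qquad(n\geq0),$$
which is the first assertion. So only the terms with $n<p$ survive in \eqref{eq:bn}, and their coefficients are $a_n(\z)$. By Theorem \ref{thm:ADO}(1), the left side of \eqref{eq:bn} is $\ADO_p(K,x)$. This proves the second assertion.

For the third, consider
$$G(x)=(x+x^{-1}-2)\,\ADO_p(K,x).$$
By what we just proved, $G$ has degree at most $p$, and its coefficients at $x^{p}$ and $x^{-p}$ both equal $a_{p-1}(\z)$. Summing over the $p$-th roots of $u$ kills every monomial whose exponent is not a multiple of $p$. Hence
$$\sum_{x^p=u}G(x)=p\,a_{p-1}(\z)\,(u+u^{-1}-2)+\kappa$$
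for a constant $\kappa$.

To find $\kappa$, set $u=1$. When $x^p=1$ we have $\De_K(x^p)=1$, so $\ADO_p(K,x)=J_K(x,\z)$. Therefore $\kappa=\WRT_p(Y)$. Dividing by $u+u^{-1}-2$ finishes the proof. \qed

\end{document}
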